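\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\mathbb{OP}}
\DeclareMathOperator{\Sq}{Sq}

\title[Adams' theorem for periodic cohomology]{A short proof of the extension of Adams' theorem to periodic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harper and Kennard extended Adams' theorem on singly generated cohomology rings to periodic rings that vanish in degree half the period. We give a shorter proof of their theorem and of its odd prime analogue. One computation in the Milnor basis replaces their inductions over Adem relations, and a product with the Cayley plane replaces the additional secondary decomposition they use to exclude period eight.
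\end{abstract}

\maketitle

\section{Introduction}

The following restriction on polynomial cohomology rings comes out of the work of Adams on the Hopf invariant (see \cite{Adams60}, and \cite{Goncalves77} for degree eight).

\begin{theorem}\label{thm:Adams}
If a space has mod $2$ cohomology ring $\Z_2[x]$, then the degree of $x$ is $1$, $2$, or $4$.
\end{theorem}

Kennard conjectured that the same three degrees are the only minimum periods of periodic cohomology rings (see \cite[Conjecture 6.3]{Kennard13}). The definition is as follows.

\begin{definition}
Let $p$ be a prime and $X$ a path-connected space. A non-zero class $x \in H^k(X;\Z_p)$ with $k \geq 1$ \textit{induces periodicity} if multiplication by $x$ is a bijection $H^i(X;\Z_p) \to H^{i+k}(X;\Z_p)$ for every $i \geq 0$. The least degree of such a class is the \textit{minimum period}.
\end{definition}

Harper and Kennard \cite{HK} proved the conjecture under one vanishing assumption:

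\begin{main}[Harper--Kennard]\label{thm:2}
If $H^*(X;\Z_2)$ has minimum period $k$ and $H^{\frac k2}(X;\Z_2) = 0$, then $k \in \{1,2,4\}$.
\end{main}

Their proof draws on three lemmas from \cite{Kennard13}, two inductions over Adem relations, Adams' factorization of $\Sq^{2^r}$, and, when $k = 8$, a decomposition of $x^3$ due to Gon\c calves \cite{Goncalves77}. The proof given here uses only Adams' factorization and standard formulas in the Steenrod algebra. Some input of the depth of the former is to be expected, since Theorem \ref{thm:2} contains Theorem \ref{thm:Adams}. There are three steps.

First, the classes of degree not divisible by $k$ span an ideal that is closed under the Steenrod squares and has quotient $\Z_2[x]$. This was observed by Kennard, Mouill\'e, and Nienhaus \cite[Section 2]{KMN}, building on \cite{Kennard13,Nienhaus}. We obtain it in a few lines by identifying the ideal with the nilradical.

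Second, $\Sq^i x = 0$ for $0 < i < k$. This is the main calculation in \cite{HK}, and we keep their idea of moving the top non-zero operation on $x$ past $\Sq^i$. However, we use the Milnor operations $\Sq(0,\ldots,0,j)$ in place of the $\Sq^j$. When the last entry is far to the right, these multiply like divided powers (compare \cite{AdamsMargolis71}). The correction terms in the Adem relations disappear, and both inductions go with them.

Third, we apply Adams' factorization to $x$ if $k \geq 16$, and to a class on $X \times \OP^2$ if $k = 8$. The obstruction in the latter case is of the kind Baker \cite[Section 4]{Baker18} used for iterated doubles of the Joker module.

The same method gives the second theorem of \cite{HK}.

\begin{main}[Harper--Kennard]\label{thm:p}
Let $p$ be an odd prime. If $H^*(X;\Z_p)$ has minimum period $2\lambda p^a$, where $\lambda \mid p-1$ and $a \geq 1$, then $H^{2(p-1)p^{a-1}}(X;\Z_p) \neq 0$.
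\end{main}

Theorem \ref{thm:2} is proved in Sections \ref{sec:classical}--\ref{sec:calculations}, and Theorem \ref{thm:p} in Section \ref{sec:odd}. Harper and Kennard remark that the hypothesis of Theorem \ref{thm:2} can be relaxed to $\Sq^{\frac k2} x = 0$, and we recover this in Section \ref{sec:weaker}. We do not revisit their analogous remark for odd primes. For the role of periodic cohomology in the study of positive curvature, see \cite{Wilking03,Kennard13,Nienhaus}.

\section{The singly generated case}\label{sec:classical}

Coefficients are in $\Z_2$ except in Section \ref{sec:odd}. Recall that the squares $\Sq^{2^j}$ generate the Steenrod algebra. We need Adams' factorization only in the following form (see \cite[Theorem 4.6.1]{Adams60} or \cite[Theorem 6.2.1]{Harper02}).

\begin{theorem}[Adams]\label{thm:factorization}
Let $r \geq 4$, and let $u$ be a cohomology class of positive degree on a space. If $\Sq^i u = 0$ for $0 < i < 2^r$, then there are classes $v_i$ such that
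	\[\Sq^{2^r} u = \sum_{0 < i < 2^r} \Sq^i v_i.\]
\end{theorem}

We prove Theorem \ref{thm:Adams} in a form that allows for an ideal $N$. The theorem itself is the case $N = 0$.

\begin{proposition}\label{pro:quotient}
Let $x \in H^k(X)$ with $k \geq 1$. Suppose $N \subseteq H^*(X)$ is a graded ideal, closed under the Steenrod squares, such that $H^*(X)/N$ is the polynomial ring on the image of $x$. Then $k$ is a power of two. If in addition $\Sq^i x = 0$ in $H^*(X)$ for $0 < i < k$, then $k \in \{1,2,4\}$.
\end{proposition}

\begin{proof}
For degree reasons, $\Sq^i$ acts as zero on $H^*(X)/N$ for $0 < i < k$, whereas $\Sq^k x = x^2 \notin N$. Hence $\Sq^k$ is indecomposable, and $k$ is a power of two, as in \cite{Adem52}. Now make the additional assumption. If $k \geq 16$, then Theorem \ref{thm:factorization} with $u = x$ gives $x^2 \in N$, which is false.

Suppose $k = 8$. We have $H^*(X \times \OP^2) = H^*(X)[y]/(y^3)$ with $\deg y = 8$, and the total squares of $x$ and $y$ are $x + x^2$ and $y + y^2$. The class $u = x^2 y + x y^2$ therefore has total square
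	\[(x^2 + x^4)(y + y^2) + (x + x^2)y^2 = u + x^4 y + x^4 y^2.\]
Thus $\Sq^i u = 0$ for $0 < i < 16$, and $\Sq^{16} u = x^4 y$. Apply Theorem \ref{thm:factorization} and reduce modulo the ideal generated by $N$. The quotient $\Z_2[x,y]/(y^3)$ is concentrated in degrees divisible by $8$, so there we get $x^4 y = \Sq^8 v$ for some $v$ of degree $32$. But $\Sq^8$ sends the basis $x^4$, $x^3 y$, $x^2 y^2$ in that degree to $0$, $x^4 y + x^3 y^2$, $0$. This is a contradiction.
\end{proof}

\section{The periodic case}\label{sec:general}

Write $H^i$ for $H^i(X)$, and let $x \in H^k$ induce periodicity with $k$ minimal. Then $x$ is not a zero divisor, every class of degree at least $k$ is a multiple of $x$, and $H^{jk}$ is spanned by $x^j$. Let $N$ be the sum of the groups $H^i$ with $k \nmid i$.

\begin{lemma}\label{lem:nil}
The subspace $N$ is the ideal of nilpotent elements. It is closed under the Steenrod squares, and $H^*/N = \Z_2[x]$.
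\end{lemma}

\begin{proof}
Let $y \in H^d$ with $0 < d < k$, and suppose $y^k \neq 0$. Then $y^k$ spans $H^{dk}$, so it induces periodicity. In particular, multiplication by $y$ is injective. For $z \in H^{i+d}$ with $i \geq 0$, we can write $y^{k-1} z = y^k z'$ and cancel to get $z = yz'$. So $y$ induces periodicity, contrary to the choice of $k$. Hence $y$ is nilpotent, as is each $x^j y$.

It follows that $N$ is the span of the homogeneous nilpotent elements, so it is an ideal with quotient $\Z_2[x]$. Since this quotient is a domain, $N$ contains all nilpotent elements. The total square is a ring homomorphism, so it preserves $N$. As $N$ is graded, so does each $\Sq^i$.
\end{proof}

By Proposition \ref{pro:quotient}, $k$ is a power of two. The next lemma is proved in Section \ref{sec:calculations}.

\begin{lemma}\label{lem:vanishing}
If $k \geq 2$ and $H^{\frac k2} = 0$, then $\Sq^i x = 0$ for $0 < i < k$.
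\end{lemma}

Theorem \ref{thm:2} is immediate from these two lemmas and Proposition \ref{pro:quotient}.

\section{Calculations}\label{sec:calculations}

Fix any $m \geq 2$ such that $K = 2^m$ exceeds $k$. Let $[r,s,c]$ denote the Milnor basis element $\Sq(r,0,\ldots,0,s,c)$, whose entries $r$, $s$, $c$ are in positions $1$, $m$, $m+1$. Put $D_j = [0,j,0]$, which has degree $j(K-1)$. We use the Cartan formula $D_j(yz) = \sum_h D_{j-h}(y) D_h(z)$ and the following standard facts:
\begin{gather}
[r,s,c]\,y = 0 \ \text{ if } r+s+c > \deg y, \qquad D_d\, y = y^K \ \text{ if } d = \deg y, \label{eqn:excess}\\
[r,s,c]\, D_j = \tbinom{s+j}{j}\, [r,s+j,c] \quad \text{if } r,s,c < K, \label{eqn:divided}\\
D_j \Sq^i = \sum_{c=0}^{i}\, [i-c,\,j-2c,\,c] \quad \text{if } 2i \leq j. \label{eqn:commute}
\end{gather}
The first line is instability in the Milnor basis (see \cite{Kraines71}), and it can be read off from a product of classes of degree one. The other two are cases of Milnor's product formula \cite[Theorem 4b]{Milnor58}. There is a single Milnor matrix in \eqref{eqn:divided}, and there is one for each $c$ in \eqref{eqn:commute}.

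\begin{proof}[Proof of Lemma \ref{lem:vanishing}]
The operations $\Sq^{k/2}$ and $D_{k/2}$ both have degree congruent to $\frac k2$ modulo $k$. By periodicity and the hypothesis,
	\begin{equation}\label{eqn:start}
	\Sq^{k/2} x = 0 \quad\text{and}\quad D_{k/2}\, x = 0.
	\end{equation}
Since $k$ is a power of two, $\binom{s}{k/2}$ is odd for $\frac k2 \leq s < k$. Taking $j = \frac k2$ in \eqref{eqn:divided}, we obtain
	\begin{equation}\label{eqn:range}
	[r,s,c]\,x = [r,s-\tfrac k2,c]\, D_{k/2}\, x = 0 \quad\text{for } \tfrac k2 \leq s < k \text{ and } r,c < K.
	\end{equation}
Now let $0 < i \leq \frac k4$, and write $\Sq^i x = xw$ with $w \in H^i$. Then
	\[x^K w = D_k(xw) = D_k \Sq^i x = \sum_{c=0}^{i}\, [i-c,\,k-2c,\,c]\,x = 0.\]
The first equality is the Cartan formula, because $D_h w = 0$ for $h > i$ and $D_{k-h}\,x = 0$ for $0 < h \leq i$. In the sum, the term $c = 0$ vanishes by \eqref{eqn:excess} and the others by \eqref{eqn:range}. Hence $w = 0$. Together with \eqref{eqn:start}, this shows that $\Sq^{2^j} x = 0$ whenever $2^j < k$, and the lemma follows.
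\end{proof}

\section{Odd primes}\label{sec:odd}

In this section $p$ is odd, $H^i = H^i(X;\Z_p)$, and $\beta$ is the Bockstein. The counterpart of Theorem \ref{thm:factorization} is the following (see \cite{Liulevicius62,ShimadaYamanoshita61} or \cite[Theorem 6.2.1]{Harper02}).

\begin{theorem}[Liulevicius, Shimada--Yamanoshita]\label{thm:factorization-p}
Let $q = p^a$ with $a \geq 1$. If $\beta u = 0$ and $P^i u = 0$ for $0 < i < q$, then $P^q u = \beta v + \sum_{0 < i < q} P^i v_i$ for some classes $v$ and $v_i$.
\end{theorem}

To prove Theorem \ref{thm:p}, set $q = p^a$, $e = p^{a-1}$, and $n = \lambda q$. Let $x$ induce periodicity in the minimal degree $k = 2n$, and suppose that $H^{2(p-1)e} = 0$.

\medskip
\noindent{\bf Claim 1}: $\beta x = 0$, and $P^i x = 0$ for $0 < i < q$.

\begin{proof}
Fix $K = p^m > n$ with $m \geq 2$, and define $[r,s,c]$ and $D_j$ as before, now using the Milnor elements $P(r_1,r_2,\ldots)$. The Cartan formula and \eqref{eqn:divided} are unchanged, and \eqref{eqn:excess} holds with $\deg y$ replaced by $\frac12 \deg y$. By \cite[Theorems 4a and 4b]{Milnor58},
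	\[D_n P^i = \sum_{c=0}^{i}\, [i-c,\,n-pc,\,c] \quad \text{if } pi \leq n, \qquad D_n \beta = \beta D_n + Q_m D_{n-1},\]
where $Q_m$ is a Milnor primitive.

The degrees $2e(p-1)$ and $2e(K-1)$ of $P^e$ and $D_e$ differ by $2q(p^{m-1}-1)$, which is a multiple of $k$. So $P^e x = D_e x = 0$. For $n - e \leq s < n$, the digit of $s$ at $p^{a-1}$ in base $p$ is $p-1$, so $\binom{s}{e} \not\equiv 0 \bmod p$. By \eqref{eqn:divided},
	\begin{equation}\label{eqn:range-p}
	[r,s,c]\,x = 0 \quad\text{for } n-e \leq s < n \text{ and } r,c < K.
	\end{equation}
The Cartan formula now gives $D_n(xw) = x^K w$ whenever $\deg w \leq 2e$. Thus $D_n$ is injective in degrees $k$ through $k + 2e$.

This range contains $\beta x$, and it contains $P^i x$ for $0 < i \leq e/p$. By the two displayed relations, instability, and \eqref{eqn:range-p}, we have $D_n P^i x = 0$ for such $i$ and $D_n \beta x = \beta(x^K) = 0$. Therefore $x$ is annihilated by $\beta$ and by every $P^{p^j}$ with $j < a$. The claim follows since the $P^{p^j}$ generate the algebra of reduced powers.
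\end{proof}

Define $N$ as in Section \ref{sec:general}. The proof of Lemma \ref{lem:nil} applies with the total reduced power in place of the total square. So $N$ is an ideal closed under all $P^i$, and $H^*/N = \Z_p[x]$.

\medskip
\noindent{\bf Claim 2}: $N$ contains the images of $\beta$ and of $P^i$ for $0 < i < q$.

\begin{proof}
The degree of such a $P^i$ is not divisible by $k$, so $P^i$ acts as zero on $H^*/N$. If the claim fails for $\beta$, then $\beta z = x^j$ for some $j \geq 1$ and some $z$ of degree $2d-1$, where $d = nj$. Since $P^d z = 0$, the Adem relation $P^1 \beta P^{d-1} = P^d \beta + (d-1)\beta P^d$ gives
	\[x^{pj} = P^d \beta z = P^1(\beta P^{d-1} z) \in N,\]
which is false.
\end{proof}

Theorem \ref{thm:factorization-p} and the two claims give $P^q x \in N$. Since $n < pq$, the operation $P^n$ is a polynomial in $P^1, P^p, \ldots, P^q$, and each of these sends $x$ into $N$. Hence $x^p = P^n x \in N$. This contradiction proves Theorem \ref{thm:p}.

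\section{The weaker hypothesis}\label{sec:weaker}

This section is not needed for Theorems \ref{thm:2} and \ref{thm:p}. We return to $p = 2$ and the notation of Sections \ref{sec:general} and \ref{sec:calculations}. The assumption $H^{\frac k2} = 0$ was used only to obtain \eqref{eqn:start}. The next lemma shows that the two equations there are equivalent when $m$ is large. Consequently, \textit{Theorem \ref{thm:2} holds under the assumption $\Sq^{\frac k2} x = 0$ alone.}

Following Thom's description of the Stiefel--Whitney classes, define $w_j \in H^j$ by $\Sq^j x = x w_j$, so that $w_0 = 1$ and $w_k = x$.

\begin{lemma}
If $m$ is large, then $D_j x = x^{jK/k} w_{k-j}$ for $0 \leq j \leq k$.
\end{lemma}

\begin{proof}
Put $f(t) = \sum_j w_{k-j} t^j$ and $\tau = x^{K/k}$. By Lemma \ref{lem:nil}, the $w_j$ with $0 < j < k$ are nilpotent, so $f(t)^{K/k} = t^K + \tau$ for large $m$.

To a polynomial $\phi(z) = z + b_1 z^2 + b_2 z^4 + \cdots$ over $\Z_2[t^{\pm1}]$, associate the ring endomorphism
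	\[S_\phi = \sum b_1^{r_1} b_2^{r_2} \cdots \Sq(r_1,r_2,\ldots)\]
of $H^*[t^{\pm1}]$ that fixes $t$. Milnor's formula for the coproduct in the dual Steenrod algebra \cite{Milnor58} says that $S_\phi S_\psi = S_{\psi\circ\phi}$. For $\phi = z + t^{-1}z^2$ and $\psi = \sum_{0 \leq i < m} t^{1-2^i} z^{2^i}$, the composite $\psi \circ \phi$ telescopes to $z + t^{1-K} z^K$. Hence
	\[\sum_{j=0}^{k} t^{(1-K)j} D_j x = S_\phi(S_\psi x).\]
By periodicity, $S_\psi x$ is a multiple of $x$, so the right-hand side is a multiple of $S_\phi x = t^{-k} x f(t)$.

Pass to the ring $H^*[x^{-1}][t]/(f)$, in which $t^K = \tau$ and so $t$ is a unit. We find that $f$ divides the polynomial $\sum_{j=0}^k \tau^{-j} (D_j x)\, t^j$. This polynomial is monic of degree $k$ because $D_k x = \tau^k$, so it equals $f$. Since $H^*$ embeds in $H^*[x^{-1}]$, comparing coefficients finishes the proof.
\end{proof}

\begin{thebibliography}{KMN25}

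\bibitem[Ada60]{Adams60}
J.F. Adams.
\newblock On the non-existence of elements of Hopf invariant one.
\newblock {\em Ann. of Math.}, 72(1):20--104, 1960.

\bibitem[Ade52]{Adem52}
J.~Adem.
\newblock The iteration of the Steenrod squares in algebraic topology.
\newblock {\em Proc. Nat. Acad. Sci. USA}, 38:720--726, 1952.

\bibitem[AM71]{AdamsMargolis71}
J.F. Adams and H.R. Margolis.
\newblock Modules over the Steenrod algebra.
\newblock {\em Topology}, 10:271--282, 1971.

\bibitem[Bak18]{Baker18}
A.~Baker.
\newblock Iterated doubles of the Joker and their realisability.
\newblock {\em Homology Homotopy Appl.}, 20, 2018. arXiv:1710.02974.

\bibitem[Gon77]{Goncalves77}
D.L. Gon\c calves.
\newblock {\em Mod $2$ homotopy-associative $H$-spaces}.
\newblock Ph.D. thesis, University of Rochester, 1977.

\bibitem[Har02]{Harper02}
J.R. Harper.
\newblock {\em Secondary cohomology operations}.
\newblock American Mathematical Society, 2002.

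\bibitem[HK24]{HK}
J.R. Harper and L.~Kennard.
\newblock Extending Adams' theorem from singly generated to periodic cohomology.
\newblock arXiv:2412.16340, 2024.

\bibitem[Ken13]{Kennard13}
L.~Kennard.
\newblock On the Hopf conjecture with symmetry.
\newblock {\em Geom. Topol.}, 17:563--593, 2013.

\bibitem[KMN25]{KMN}
L.~Kennard, L.~Mouill\'e, and J.~Nienhaus.
\newblock On Hopf's conjecture and positive second intermediate Ricci curvature.
\newblock arXiv:2507.16936, 2025.

\bibitem[Kra71]{Kraines71}
D.~Kraines.
\newblock On excess in the Milnor basis.
\newblock {\em Bull. London Math. Soc.}, 3:363--365, 1971.

\bibitem[Liu62]{Liulevicius62}
A.~Liulevicius.
\newblock The factorization of cyclic reduced powers by secondary cohomology operations.
\newblock {\em Mem. Amer. Math. Soc.}, 42, 1962.

\bibitem[Mil58]{Milnor58}
J.~Milnor.
\newblock The Steenrod algebra and its dual.
\newblock {\em Ann. of Math.}, 67:150--171, 1958.

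\bibitem[Nie22]{Nienhaus}
J.~Nienhaus.
\newblock An improved four-periodicity theorem and a conjecture of Hopf with symmetry.
\newblock arXiv:2211.13151, 2022.

\bibitem[SY61]{ShimadaYamanoshita61}
N.~Shimada and T.~Yamanoshita.
\newblock On triviality of the mod $p$ Hopf invariant.
\newblock {\em Jpn. J. Math.}, 31:1--25, 1961.

\bibitem[Wil03]{Wilking03}
B.~Wilking.
\newblock Torus actions on manifolds of positive sectional curvature.
\newblock {\em Acta Math.}, 191(2):259--297, 2003.

\end{thebibliography}

\end{document}
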